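\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\title{\textbf{Theoretical Study on the Number of Spikes in Sumi-Wari}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent A floating film of sumi ink breaks into a star when it is touched with surfactant. Experiments and spring-network simulations of this process, known as sumi-wari, show that softer films form more spikes, but give no law for their number. Here, we derive such a law for straight radial cracks in a brittle elastic film that is slowed by its subphase. A single spike is solved exactly: it opens as a parabola, and its speed is constant and linearly stable. Neighboring spikes shield each other with exponentially small strength. The pattern is controlled by one number $N$, proportional to $a\Delta\gamma^2/(Y\Gamma)$, where $a$ is the radius of the initial hole, $\Delta\gamma$ the surface-tension difference, $Y$ the film stiffness and $\Gamma$ the fracture energy. For large $N$, an asymptotic analysis shows that a regular star keeps its spikes only if there are fewer than $N/\ln N$ of them. If the surfactant is diluted along the cracks, this limit scales as $(N/\ln N)^{1/3}$. For randomly placed flaws, we prove that the reduced equations for the tips select a finite fraction of $N/\ln N$ spikes, and calculate this fraction exactly for one distribution of flaw lengths. The subphase viscosity cancels from all these counts.

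\section{Introduction}

When many cracks grow side by side, each one unloads its neighbors, and only some survive. This competition sets the spacing of thermal cracks \cite{nemat,bazant}, and has a counterpart in the screening of needles in Laplacian growth \cite{hakim}. \emph{Sumi-wari} poses the same question in a radial geometry. A toothpick carrying surfactant is inserted into a floating ink film, which opens into a star with $n$ spikes.

Shimokawa et al.\ \cite{source} recently showed that adding glycerol to the subphase raises $n$ and lowers the stiffness of the film. The spikes were present within a millisecond, and their number did not change afterwards. These authors also simulated an overdamped network of springs with stiffness $k$ and breaking strain $s$. Its boundary was loaded by a force $FS_0/S$, where $S$ is the size of the boundary and $S_0$ its initial value. The simulations gave more spikes for smaller $k$. This agreement is qualitative: it supplies neither a mechanism that selects $n$ nor a relation between $n$ and the stiffness.

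Related patterns occur in particle rafts. Vella et al.\ \cite{vella} explained the growth of a single crack by surfactant transport. For loose rafts, Bandi et al.\ \cite{bandi} estimated the number of cracks as the circumference of a jammed band divided by its width. The closest result is that of Peco et al.\ \cite{peco}. Their phase-field simulations indicate that the number of branches, which they mapped up to five, is governed by the squared surface-tension difference divided by the product of modulus and toughness. They did not derive the form of this dependence. For perforated sheets, the number of radial cracks has been estimated from energy arguments \cite{vermorel}.

In this paper, we calculate the number of spikes in the small-strain continuum counterpart of the network of ref.~\cite{source}. At a constant surface-tension difference $\Delta\gamma$, the largest regular star that persists has
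\begin{equation}
n_*=\frac{N}{\ln N},\qquad N=\frac{\pi}{2}(1-\nu^2)^2\,\frac{a\,\Delta\gamma^2}{Y\Gamma}
\label{main}
\end{equation}
spikes, to leading order for large $N$, where $\nu$ is the Poisson ratio. We extend this law to a diluted surfactant, a deep subphase and random flaws. The single-spike results are exact. The passage to equations of motion for many tips is a leading-order asymptotic calculation, for which we do not prove error bounds. The results for random flaws are proved for those reduced equations.

\section{Theoretical method}

The film is an infinite, linearly elastic sheet with a hole of radius $a$. It has two-dimensional Young's modulus $Y$, Poisson ratio $0\le\nu<1$, and fracture energy $\Gamma$ per unit crack length. We write
\[
\mu=\frac{Y}{2(1+\nu)},\qquad M=\frac{Y}{1-\nu^2},\qquad g=\frac{M}{\mu}=\frac{2}{1-\nu}.
\]
The displacement $\bu$ and stress $\sigma$ obey
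\begin{equation}
\zeta\,\partial_t\bu=\nabla\cdot\sigma,
\label{motion}
\end{equation}
where $\zeta=\eta/H$ models the drag of a subphase of viscosity $\eta$ and depth $H$. The surfactant exerts a uniform two-dimensional pressure $p$ on the hole and the crack faces. We consider a \emph{reservoir}, $p=\Delta\gamma$, and the \emph{dilution} law of ref.~\cite{source}, $p=\Delta\gamma S_0/S$, where $S$ is the perimeter of the opening. A moving tip satisfies Griffith's criterion $K^2=Y\Gamma$, where $K$ is the mode I stress intensity factor. Unless stated otherwise, the cracks are constrained to be straight and radial.

The substitution $t\to t/\zeta$ removes $\zeta$ from this problem. Viscosity therefore changes the rate at which a pattern develops, but not the pattern. Likewise, dividing the network equations of ref.~\cite{source} by $k$ shows that their solutions depend on $k$ and $F$ only through $kt$ and $F/k$.

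Our calculations use the response of the half-plane $y>0$ to a normal displacement $v\,e^{-\kappa x+\Omega t}$ of its shear-free edge. Put $u_x=\partial_x\psi_L+\partial_y\psi_T$ and $u_y=\partial_y\psi_L-\partial_x\psi_T$. Omitting the factor $e^{-\kappa x+\Omega t}$, eqn~\eqref{motion} and the edge conditions give
\[
\psi_L=-\frac{(\beta^2-\kappa^2)\,v\,e^{-\alpha y}}{\alpha(\beta^2+\kappa^2)},\quad
\psi_T=\frac{2\kappa\,v\,e^{-\beta y}}{\beta^2+\kappa^2},\quad
\alpha^2=\frac{\zeta\Omega}{M}-\kappa^2,\quad
\beta^2=\frac{\zeta\Omega}{\mu}-\kappa^2,
\]
with $\RE\alpha,\RE\beta>0$. The compressive stress at a distance $y$ is $-\sigma_{yy}=Z_y v$, where
\begin{equation}
Z_y(\kappa;\Omega)=\mu\,\frac{(\beta^2-\kappa^2)^2e^{-\alpha y}+4\kappa^2\alpha\beta\,e^{-\beta y}}{\alpha(\beta^2+\kappa^2)}.
\label{Z}
\end{equation}
For $\kappa=iq$ with $q$ real, we have $Z_0=\tfrac12Y|q|f(z)$, where
\begin{equation}
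f(z)=\frac{(2+gz)^2-4\sqrt{1+z}\sqrt{1+gz}}{(1+\nu)\,gz\sqrt{1+z}},\qquad z=\frac{\zeta\Omega}{Mq^2}.
\label{f}
\end{equation}
Here $f(0)=1$, and $f\simeq(2M/Y)\sqrt z$ for large $z$. Multiplying eqn~\eqref{motion} by the conjugate displacement and integrating by parts gives
\[
Z_0|v|^2=\int_0^\infty\left(\sigma:\nabla\bar\bu+Mq^2z|\bu|^2\right)\dd y .
\]
The first term is positive. Hence $f>0$ for $z>0$, and $\IM f$ has the sign of $\IM z$. In particular, $f$ has no zeros off the negative real axis. Any function with these sign properties that is analytic off that axis has an exponential representation (ref.~\cite{ssv}, ch.~6). With $f(0)=1$, it reads
\begin{equation}
\ln f(z)=\int_0^\infty\vartheta(\xi)\left(\frac1\xi-\frac1{\xi+z}\right)\dd\xi,\qquad
\vartheta(\xi)=\frac{\arg f(-\xi+i0)}{\pi}\in[0,1].
\label{rep}
\end{equation}
By eqn~\eqref{f}, $\vartheta=0$ near $\xi=0$ and $\vartheta=1/2$ for $\xi>1$.

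\section{Theoretical results}

\subsection{Speed and shape of a single spike}

Consider a crack that moves steadily at speed $V$ and occupies $x<0$ in the frame of its tip. Let $v(x)$ be half of its opening, and $\hat v(\kappa)=\int v\,e^{\kappa x}\dd x$. Steady motion means that $\Omega=\kappa V$. With $b=\zeta V/(2M)$, we have $\alpha^2=\kappa(2b-\kappa)$ and $\beta^2=\kappa(2gb-\kappa)$, so that
\begin{equation}
Z_0=\sqrt\kappa\;Q(\kappa),\qquad
Q=\frac{2\mu}{gb}\,\frac{(gb-\kappa)^2+\kappa\sqrt{2b-\kappa}\sqrt{2gb-\kappa}}{\sqrt{2b-\kappa}}.
\label{Q}
\end{equation}
The function $Q$ is analytic for $\RE\kappa<2b$. It has no zeros there, since it is positive on $[0,2b)$ and equals $\tfrac12Y\sqrt{-\kappa}\,f(-2b/\kappa)$ elsewhere. Equation~\eqref{Q} is thus already a Wiener--Hopf factorization \cite{freund}.

We apply a face pressure $Pe^{-\kappa_1x}$, with $0\le\RE\kappa_1<2b$. If $\hat\sigma$ is the transform of $\sigma_{yy}$ ahead of the tip, then $Z_0\hat v=P/(\kappa-\kappa_1)-\hat\sigma$, or
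\[
\sqrt\kappa\,\hat v-\frac{P}{(\kappa-\kappa_1)Q(\kappa_1)}
=\frac{P}{\kappa-\kappa_1}\left[\frac1{Q(\kappa)}-\frac1{Q(\kappa_1)}\right]-\frac{\hat\sigma}{Q(\kappa)}.
\]
The two sides are analytic in overlapping half-planes. For a square-root tip they vanish at infinity, so both are zero by Liouville's theorem. Comparison with the tip opening $v\simeq(4K/Y)\sqrt{|x|/2\pi}$ gives
\begin{equation}
\hat v=\frac{P}{Q(\kappa_1)\sqrt\kappa\,(\kappa-\kappa_1)},\qquad K=\frac{YP}{\sqrt2\,Q(\kappa_1)}.
\label{WH}
\end{equation}
A uniform pressure corresponds to $\kappa_1=0$ and $P=p$, with $Q(0)=\sqrt{M\zeta V}$. Inverting the transform and imposing Griffith's criterion, we obtain
\begin{equation}
v=2p\sqrt{\frac{|x|}{\pi M\zeta V}},\qquad
V=\frac{(1-\nu^2)\,p^2}{2\zeta\Gamma},\qquad
b=\frac{(1-\nu^2)^2p^2}{4Y\Gamma}.
\label{single}
\end{equation}
The spike is a parabola along its whole length, like Ivantsov's needle crystal \cite{ivantsov}. The number in eqn~\eqref{main} is $N=2\pi ab$, evaluated at $p=\Delta\gamma$.

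\subsection{Stability of a single spike}

We next displace the tip along its path by $\delta e^{\omega t}$, with $\RE\omega\ge0$ and $\omega\neq0$, following the approach used for elastodynamic cracks \cite{willis}. The first-order opening $v_1e^{\omega t}$ solves the unloaded problem with kernel $Z_0(\kappa;\kappa V+\omega)$. On the imaginary axis this kernel has a positive real part. It therefore factorizes, with a factor $Z_+$ that is analytic and nonzero for $\RE\kappa>0$ and tends to $\sqrt\kappa$. As $v_1\propto|x|^{-1/2}$ at the tip, $\hat v_1\propto1/Z_+$. Cauchy's formula gives $\ln(Z_+/\sqrt\kappa)\simeq\mathcal D/\kappa$ for $\kappa\to+\infty$, where
\begin{equation}
\mathcal D(\omega)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\ln\frac{Z_0(\kappa;\kappa V+\omega)}{Z_0(\kappa;\kappa V)}\,\dd\kappa .
\label{D}
\end{equation}
Near the tip, $v_1=-\delta\,\partial_xv+(K_1/K)v+o(|x|^{1/2})$, where $K_1e^{\omega t}$ is the change in $K$. Hence $\hat v_1/\hat v=\delta\kappa+K_1/K+o(1)$. Comparing the two expansions gives $K_1/K=-\mathcal D\delta$, so Griffith's criterion requires $\mathcal D(\omega)=0$.

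We insert eqn~\eqref{rep} into eqn~\eqref{D}, and write $D=M/\zeta$ and $\Sigma=\sqrt{V^2+4D\xi\omega}$. Then
\begin{equation}
\mathcal D=\int_0^\infty\!\dd\xi\,\vartheta(\xi)\int_{-\infty}^{\infty}\frac{\dd q}{2\pi}\,
\frac{D\omega q}{(\xi Dq+iV)(\xi Dq^2+iqV+\omega)}
=\int_0^\infty\vartheta(\xi)\,\frac{(\Sigma-V)^2}{4D\xi^2\,\Sigma}\,\dd\xi,
\end{equation}
since the only pole in the upper half-plane is $q=i(\Sigma-V)/(2\xi D)$. For real $\omega>0$, the result is positive. Otherwise
\[
\IM\frac{(\Sigma-V)^2}{\Sigma}=\left(1-\frac{V^2}{|\Sigma|^2}\right)\IM\Sigma
\]
has the sign of $\IM\omega$, because $|\Sigma|>V$. Thus $\mathcal D\ne0$, and there is no growing or neutral mode other than translation. For small real $\omega$, changing variables to $\Sigma$ gives $\mathcal D\simeq\omega\int_V^\infty(\Sigma+V)^{-2}\dd\Sigma=\omega/(2V)$. Slowly perturbed tips therefore follow the steady relation $K\propto V^{-1/2}$.

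\subsection{Interaction between neighboring spikes}

A spike compresses the film on either side, which reduces the net pressure that opens its neighbors. Place a second, parallel crack at a distance $\lambda$, with its tip a distance $X$ ahead of the first. The compressive stress on its line has the transform $Z_\lambda\hat v$, with $\hat v=p/[Q(0)\kappa^{3/2}]$. By eqn~\eqref{WH}, each component $e^{-\kappa x}$ of this stress contributes to $K$ with weight $1/Q(\kappa)$. The shear stress does not contribute to mode I. To first order in the interaction, $K$ at the second tip is therefore reduced by the fraction
\begin{equation}
\Phi(X,\lambda)=\frac1{2\pi i}\int_{b-i\infty}^{b+i\infty}
\frac{Z_\lambda(\kappa;\kappa V)}{Z_0(\kappa;\kappa V)}\,e^{-\kappa X}\,\frac{\dd\kappa}{\kappa}.
\label{Phi}
\end{equation}
Since $Z_\lambda/Z_0\to1$ as $\kappa\to0$, we have $\Phi\to1$ as $X\to-\infty$. A tip that falls far behind loses its driving force.

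On the line $\kappa=b+iq$, we have $\alpha=\sqrt{b^2+q^2}$ and $\RE\beta\ge b\sqrt{2g-1}>b$. For $\Lambda=b\lambda\gg1$, the integral is dominated by the term $e^{-\alpha\lambda}$ near $q=0$. Laplace's method gives
\begin{equation}
2\Phi\simeq J(\Lambda)\,e^{-bX},\qquad
J(\Lambda)=\chi\sqrt{\frac{2}{\pi\Lambda}}\;e^{-\Lambda},\qquad
\chi=\frac{(g-1)^2}{(g-1)^2+\sqrt{2g-1}},
\label{J}
\end{equation}
for $b|X|\ll\sqrt\Lambda$. Thus $1/b$ is a screening length. Repeated reflections and more distant neighbors involve further crossings of a gap, and are exponentially smaller.

Because $K\propto V^{-1/2}$, a tip restores Griffith's criterion by slowing down by the fraction $2\Phi$. The radial positions $r_i$ of the tips then obey
\begin{equation}
\frac{\dd r_i}{\dd t}=V\Big[1-\sum_{j}J(\Lambda_{ij})\,e^{b(r_j-r_i)}\Big],\qquad \Lambda_{ij}=b\,r\,\theta_{ij}.
\label{tips}
\end{equation}
The sum is over the two neighbors of $i$, $\theta_{ij}$ is the angle between the cracks, and $r=a+\int V\dd t$. Treating neighbors as parallel changes the exponent by $O(\Lambda\theta)$. Treating them as semi-infinite and steady requires lengths much greater than $\lambda$, and $\Lambda$ times the relative change of $V$ over a distance $\lambda$ to be small. At the thresholds found below, $\Lambda$ is of order $\ln N$ while $\theta$ decreases as a power of $N$, and these conditions hold wherever the interaction matters.

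\subsection{Stiffness dependence of the number of spikes}

For a regular star, $\Lambda=2\pi br/n$. A perturbation of $r_j$ proportional to $e^{2\pi ilj/n}$, with $0<l<n$, leaves the perimeter unchanged. By eqn~\eqref{tips}, it grows at the rate
\begin{equation}
\omega_l=4bVJ(\Lambda)\sin^2(\pi l/n).
\label{rate}
\end{equation}
The fastest mode is the one in which alternate spikes advance.

This rate can be checked without assuming quasi-steady tips. For a row of parallel cracks, the kernels for equal and alternating openings are $Z^\pm=Z_0+2\sum_{j\ge1}(\pm1)^jZ_{j\lambda}$. The argument of Section 3.2 again gives $\mathcal D=0$, now with $Z^-$ in the numerator of eqn~\eqref{D} and $Z^+$ in the denominator. Expanding on $\RE\kappa=b$ for $\Lambda\gg1$ yields $\omega/(2V)=4b\Phi(0,\lambda)$, in agreement with eqn~\eqref{rate}.

Every star is therefore unstable at each instant, and what matters is the accumulated growth. While the star expands to a radius $R$, the fastest mode is amplified by a factor $G$, where
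\begin{equation}
\ln G=4\int_a^RbJ\,\dd r=\frac{2n}{\pi}\int_a^R\Lambda J(\Lambda)\,\frac{\dd r}{r}.
\label{gain}
\end{equation}

With a reservoir, $\Lambda=Nr/(na)$. The spikes move apart, and $G$ stays finite even as $R\to\infty$:
\begin{equation}
\ln G=\frac{2\sqrt2\,\chi}{\pi}\;n\,\operatorname{erfc}\sqrt{N/n}.
\label{erfc}
\end{equation}
For $n=cN/\ln N$, this is $\ln G=N^{1-1/c+o(1)}$. If $c<1$, then $G\to1$ and the star keeps its spikes indefinitely. If $c>1$, then $G$ exceeds every power of $N$, and minute differences in length destroy the regular star. This establishes the threshold in eqn~\eqref{main}.

With dilution, $S=2\pi a+2n(r-a)$. Since $b\propto p^2$,
\[
\Lambda(r)=\frac{Nr}{na}\left[1+\frac{n(r-a)}{\pi a}\right]^{-2},
\]
which decreases with $r$ for $n\ge2$. The integral in eqn~\eqref{gain} is now dominated by its upper limit. For fixed $R/a>1$, the threshold is
\begin{equation}
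n_*^{\rm dil}(R)=\left[\frac{3\pi^2aR}{(R-a)^2}\,\frac{N}{\ln N}\right]^{1/3}.
\label{dil}
\end{equation}
Indeed, for $n=c\,n_*^{\rm dil}$ we have $\Lambda(R)\simeq(\ln N)/(3c^3)$, so $\ln G=N^{(1-c^{-3})/3+o(1)}$. This again vanishes for $c<1$ and diverges for $c>1$.

A weaker bound holds with a reservoir for all $N$, and for curved or branched cracks. Suppose that the film starts undeformed, and that cracks of total new length $\mathcal L$ have formed inside a radius $R$. As drag only dissipates energy, $\Gamma\mathcal L\le p\mathcal A-U$. Here $U$ is the elastic energy, and the area opened is
\[
\mathcal A=\oint_{r=R}u_r\,\dd\ell-\int_{{\rm film},\,r<R}\nabla\cdot\bu\;\dd^2x .
\]
The energy density is at least $B(\nabla\cdot\bu)^2/2$, with $B=Y/[2(1-\nu)]$. The region $r<R$ thus contributes at most $\pi R^2p^2/(2B)$ to $p\mathcal A-U$. The contribution of $r\ge R$ is maximized by the static solution for a pressurized hole, $u_r=pR^2/(2\mu r)$, and is at most $\pi R^2p^2/(2\mu)$. Hence
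\begin{equation}
\mathcal L\le\frac{2\pi p^2R^2}{Y\Gamma}=\frac{4NR^2}{(1-\nu^2)^2a}.
\label{energy}
\end{equation}
When the pattern reaches $R=2a$, at most $32N/(1-\nu^2)^2$ cracks can have grown by $a/2$. No choice of paths can therefore exceed eqn~\eqref{main} by more than a factor of order $\ln N$.

\subsection{Sumi-wari on a deep subphase}

In the first millisecond, momentum diffuses only about $30~\mu$m into water, whereas the subphase in ref.~\cite{source} was 3 mm deep. The drag is then that of a Stokes boundary layer, and $\zeta\Omega$ should be replaced by $\sqrt{\rho\eta}\,\Omega^{3/2}$, where $\rho$ is the density of the liquid. Viscosity can still be scaled out, and the speed can still be found in closed form.

Define $\kappa_0^{1/2}=4M\sqrt{\rho\eta}\,V^{3/2}/Y^2$, and write
\[
Z_0=\tfrac12Y\,\kappa^{3/4}(\kappa_0+\kappa)^{-1/4}(\kappa_0-\kappa)^{1/2}\,\Psi(\kappa).
\]
On the imaginary axis, $\ln\Psi$ vanishes at zero and infinity. By Cauchy's formula, the factor of $Z_0$ that is analytic on the left satisfies
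\[
Q(0)=\tfrac12Y\sqrt{\kappa_0}\,\exp\left[\frac1\pi\int_0^\infty\arg\Psi(iq)\,\frac{\dd q}{q}\right].
\]
With $\tilde z=(2M/Y)^2z=(\kappa_0/q)^{1/2}e^{3\pi i/4}$, the phase is
\[
\arg\Psi=\arg\frac{f(z)}{\sqrt{1+\tilde z}}
+\left[\frac12\arg(1+\tilde z)+\frac34\arctan\frac q{\kappa_0}-\frac{3\pi}8\right].
\]
The bracket changes sign under $q\to\kappa_0^2/q$, and so integrates to zero. The first term also integrates to zero. To see this, note that $\ln(f/\sqrt{1+\tilde z})$ is analytic in the cut plane and vanishes algebraically at zero and infinity, so its ray of integration can be rotated onto $z>0$, where it is real. The Wiener--Hopf argument of Section 3.1 then gives $K^2=2p^2/\kappa_0$, or
\begin{equation}
V^3=\frac{(1-\nu^2)^2\,Yp^2}{8\rho\eta\Gamma}.
\end{equation}

The derivation of eqn~\eqref{Phi} is unchanged. Now $\alpha^2=\kappa_L^{1/2}\kappa^{3/2}-\kappa^2$, with $\kappa_L=(1-\nu^2)^4p^2/(8Y\Gamma)$. The contour is taken through the saddle $\kappa_*=9\kappa_L/16$, where $\alpha=\alpha_*=\kappa_*/\sqrt3$. Along this vertical line $\RE\alpha$ is smallest at the saddle, because
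\[
(\RE\kappa)^2+(\RE\alpha)^2\ge\big(\RE\sqrt{\kappa^2+\alpha^2}\big)^2
=\kappa_L^{1/2}\big(\RE\kappa^{3/4}\big)^2\ge\kappa_L^{1/2}(\RE\kappa)^{3/2}.
\]
The same inequality shows that $\RE\beta$ is larger still. Hence $\Phi$ is asymptotically a positive constant times $(\alpha_*\lambda)^{-1/2}e^{-\alpha_*\lambda-\kappa_*X}$. We have not extended Section 3.2 to this drag law. If the tips again follow their steady relation, eqn~\eqref{tips} keeps its form, and the thresholds \eqref{main} and \eqref{dil} hold with
\begin{equation}
N=2\pi a\alpha_*=\frac{3\sqrt3\,\pi}{64}\,(1-\nu^2)^4\,\frac{a\,\Delta\gamma^2}{Y\Gamma}.
\end{equation}

\section{Elimination model}

In this section, we show that an irregular rim produces a number of spikes comparable to the limit $n_*$. We use the reservoir law. In terms of $\tau=bVt$ and $m_i=e^{b(r_i-a-Vt)}$, eqn~\eqref{tips} becomes linear:
\begin{equation}
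\frac{\dd m_i}{\dd\tau}=-\sum_jJ(\Lambda_{ij})\,m_j .
\label{lan}
\end{equation}
These are Lanchester's equations of attrition \cite{lanchester}. When $m_i$ reaches zero, the lag of tip $i$ diverges. Equation~\eqref{J} loses accuracy shortly before this, as the tip enters the wake of its neighbor. We define the elimination model by eqn~\eqref{lan} and the rule that such a crack is removed, so that the sum runs over the nearest \emph{surviving} neighbors. We call $w_i=m_i^2$ the strength of a crack.

Let the flaws form a Poisson process on the rim, with mean number $\varphi n_*$. Let the $m_i(0)$ be independent of the positions and of each other, with a common continuous distribution of finite mean $\langle m\rangle$. Then the final number of survivors satisfies
\begin{equation}
\frac{n}{n_*}\to\varrho\quad\text{in probability as }N\to\infty,\qquad
0<\varphi\,{\rm Prob}(w_0>w_1+\dots+w_{\mathcal N})\le\varrho\le1 .
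\label{bounds}
\end{equation}
Here $\varphi$ is fixed, the $w_j$ are independent initial strengths, and $\mathcal N$ is an independent Poisson variable of mean $2\varphi$. If the initial strengths are exponentially distributed, then
\begin{equation}
\varrho=\exp[-\gamma_E-E_1(\varphi)],\qquad E_1(\varphi)=\int_1^\infty e^{-\varphi x}\,\frac{\dd x}{x},
\label{exact}
\end{equation}
where $\gamma_E$ is Euler's constant. With plentiful flaws, eqn~\eqref{exact} gives $n\simeq0.561\,N/\ln N$, independently of their number.

To prove these statements, measure angles in units of $2\pi/n_*$, so that the flaws have density $\varphi$. A gap $d$ has $\Lambda=d\,(1+2\pi\tau/N)\ln N$. Its accumulated coupling, $I_d(\tau)=\int_0^\tau J\,\dd\tau'$, satisfies
\begin{equation}
I_d(N^\ell)=N^{\ell-d+o(1)}\quad(0<\ell<1),\qquad I_d(\infty)\le N^{1-d}\quad(d\ge1,\ N\text{ large}).
\label{I}
\end{equation}
No $m_j$ ever increases. All the flaws farther than 1 from a given flaw therefore change its $m$ by an amount whose mean is at most
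\[
2\varphi\langle m\rangle\int_1^\infty N^{1-x}\,\dd x=\frac{2\varphi\langle m\rangle}{\ln N}\to0 .
\]
The gaps longer than 1 thus divide the rim into finite clusters whose mutual influence vanishes.

Within a cluster, the dynamics converge to the following rule: \emph{across the shortest gap, the weaker crack is removed and its strength is subtracted from that of the stronger; this is repeated until all gaps exceed 1}. With probability one, all distances in the cluster differ from each other and from 1, and the rule meets no ties in strength. We argue by induction. Suppose that the rule has been followed, with errors $o(1)$ in the strengths, and that the shortest remaining gap is $d<1$, between $i$ and $j$. Suppose also that the time is zero, or is $N^\ell$ with $\ell<d$. Choose $\ell'\in(d,1)$ so that no distance in the cluster lies in $(d,\ell']$. By eqn~\eqref{I}, all other gaps, including newly formed ones, have a vanishing effect up to the time $N^{\ell'}$. Apart from that effect, and while both cracks survive,
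\[
\frac{\dd}{\dd\tau}(w_i-w_j)=0,\qquad \frac{\dd}{\dd\tau}(m_i+m_j)=-J\,(m_i+m_j).
\]
The coupling accumulated by this pair diverges. If both cracks survived, their strengths would vanish, contradicting the first equation. The weaker one is therefore removed, and the stronger keeps $|w_i-w_j|+o(1)$. All gaps now exceed $\ell'$, which completes the induction.

The expected fraction of flaws that depart from the rule thus tends to zero. The clusters are independent and identically distributed, so the law of large numbers gives the limit in eqn~\eqref{bounds}. All final gaps exceed 1, whence $\varrho\le1$. A crack meets only flaws within a distance 1, and loses at most the initial strength of each. It survives if it is stronger than all of them together, which gives the lower bound. If a bounded distribution of initial lengths is stretched until its width greatly exceeds $1/b$, the largest strength dominates the sum. The lower bound then tends to $\varphi\langle(\mathcal N+1)^{-1}\rangle=(1-e^{-2\varphi})/2$, the density of Mat\'ern's hard-core process \cite{matern}. Plentiful flaws of widely varying length therefore leave between $n_*/2$ and $n_*$ spikes.

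Finally, let the strengths be exponential. Of two independent such variables, each is equally likely to be the larger. Their absolute difference has the same exponential distribution, whichever is larger. By induction, the survivors retain independent exponential strengths, and each contest is a fair coin toss. The shortest gap is thus joined to a randomly chosen neighboring gap. This is the paste-all model of Derrida et al.\ \cite{dgy,fmrt}, whose solution we apply to our initial condition.

All cyclic orders of the gaps are equally likely, and each merger preserves this property. The shortest gap therefore joins a uniformly chosen partner, and the mean-field rate equation is exact for a long rim. Let $T(q,\ell)=\langle e^{-qd}\rangle$ be the Laplace transform of the gap distribution when the shortest gap is $\ell$. Let $h(\ell)\,\dd\ell$ be the fraction of gaps in $[\ell,\ell+\dd\ell]$. Each merger replaces one of these gaps and its partner by their sum, so that $\partial_\ell T=-h\,e^{-q\ell}(1-T)$. Initially $T=\varphi/(\varphi+q)$, and integration gives
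\[
-\ln(1-T)=\int_0^\infty\frac{1-e^{-\varphi x}}{x}\,e^{-qx}\,\dd x-\int_0^\ell h(x)\,e^{-qx}\,\dd x .
\]
The left side equals $\sum_{j\ge1}T^j/j$, the transform of a measure with no weight below $\ell$. Hence $h(x)=(1-e^{-\varphi x})/x$, and the final distribution of the angles between spikes is given by
\begin{equation}
T(q,1)=1-\exp\left[E_1(q+\varphi)-E_1(q)\right].
\end{equation}
The mean gap is $1/\varrho=\lim_{q\to0}(1-T)/q$. Since $E_1(q)\simeq-\gamma_E-\ln q$, eqn~\eqref{exact} follows.

\section{Discussion}

The theory accounts for three findings of ref.~\cite{source}. (1) Softer films have more spikes, because their screening length $1/b\propto Y\Gamma$ is shorter. This holds at fixed fracture energy, where $N\propto Y^{-1}$, and at fixed breaking strain, where $\Gamma\propto Y$ and $N\propto Y^{-2}$. (2) Glycerol acts through the film. Within the model it cannot act through the drag, which cancels for both a thin and a deep subphase. (3) The number of spikes is fixed early and then stays constant. With a reservoir, a contest across a gap $d<1$ is settled after the tips have advanced by only $aN^{d-1+o(1)}\ll a$.

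The theory also makes quantitative predictions. For a network with unit spacing, dimensional analysis gives $Y\propto k$, $\Gamma\propto ks^2$ and $\Delta\gamma\propto F$. With dilution, eqn~\eqref{dil} then becomes
\begin{equation}
n_*^{\rm dil}\propto a^{1/3}\left(\frac{F}{ks}\right)^{2/3}
\end{equation}
at fixed $R/a$, up to a logarithm. With a reservoir, the exponent of $F/ks$ is 2, and $n_*$ is nearly proportional to the radius of the toothpick. Varying this radius would test the theory and distinguish the two supply laws without changing the film. The combination $\Delta\gamma^2/(Y\Gamma)$ is the one that Peco et al.\ \cite{peco} identified numerically. Equation~\eqref{main} also has the form proposed by Bandi et al.\ \cite{bandi}, a circumference divided by a width, but here the width, $(\ln N)/b$, is calculated.

There are limits to these results. They assume small strains and many spikes, whereas the patterns in ref.~\cite{source} open widely and can have as few as three spikes. Corrections decay only logarithmically, and $\Gamma$ was not measured, so we have not attempted a fit. As in the network model, the surfactant is assumed to reach the tips without delay, which can fail in experiments \cite{vella}. Lastly, a crack with unequal neighbors feels a shear load that could turn it, and we have not analyzed the stability of the straight paths. The persistence of stars below $n_*$ and the results of Section 4 depend on this constraint. The alternating instability, which preserves mirror symmetry about each crack, and the bound \eqref{energy} do not.

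\section{Conclusions}

In this study, we derived the number of spikes in sumi-wari from a continuum model of a brittle film with subphase drag. The speed and shape of a single spike were obtained exactly. Drag screens the interaction between spikes, so that they compete only while they are close together. To leading order, a regular star of straight cracks can retain up to $N/\ln N$ spikes, with $N\propto a\Delta\gamma^2/(Y\Gamma)$, and dilution of the surfactant lowers this to order $(N/\ln N)^{1/3}$. In the elimination model, random flaws produce a finite fraction of $N/\ln N$ spikes, which we calculated exactly for exponential strengths. The observed trend with stiffness is thereby given a mechanism and a testable law.

\section*{Data availability}

This work is analytical, and no experimental or numerical data were generated.

\end{document}
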